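\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ITL}{\mathit{ITL}}
\newcommand{\PITL}{\mathit{PITL}}
\newcommand{\Mono}{\mathit{Mono}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\suf}{\mathsf{suf}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}

\title[A Direct Completeness Proof for Probabilistic $\ITL$]{Probabilistic Interval Temporal Logic with Infinite Intervals:\\ A Direct Proof of Strong Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Guelev's strong completeness theorem for probabilistic interval temporal logic with infinite intervals was obtained by means of two interpolation theorems, a translation into non-probabilistic interval temporal logic and an auxiliary proof system. We give a short proof which starts from the axioms and needs none of these. The model is built by growing a tree of maximal consistent sets, one constant or one leaf at a time. Like the original proof, ours uses the law $p(\varphi)+p(\neg\varphi)=1$. We show that this law, originally listed as derivable, must be counted among the axioms.
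\end{abstract}

\maketitle

\section*{Introduction}

{\em Interval temporal logic} ($\ITL$, \cite{Mos85}) describes time intervals by means of the binary modality {\em chop}, and is the basis of the duration calculus \cite{ZHR91}. Complete proof systems for its abstract-time semantics were given by Dutertre \cite{Dut95} for finite intervals and by Wang and Xu \cite{WX04} for infinite ones. Continuing his work on neighbourhood logic \cite{Gue00}, Guelev \cite{Gue07} added a probability operator to $\ITL$ with infinite intervals. The main result of \cite{Gue07} is the strong completeness of a proof system for the resulting logic $\PITL$: every consistent set of formulas has a model.

A $\PITL$ model contains many behaviours, and the difficulty is that they all share the same domains. A behaviour which branches off from another one must agree with it about the past. This includes statements about elements which were introduced as witnesses for other behaviours. The proof in \cite{Gue07}, which is the only one we know of, describes all the behaviours in a single theory, with a copy of the flexible symbols for each. That theory needs a weakened proof system. Its consistency is proved by translating into $\ITL$ and separating the copies again, using both Craig interpolation and interval-related interpolation \cite{Gue01}. The model is then extracted from the canonical model of \cite{WX04}.

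In this paper every behaviour has a theory of its own. No formula mentions two behaviours, and so there is nothing to separate. We arrange the theories in a finite tree in which neighbours agree up to some time, and we enlarge the tree in two ways. A new leaf is supplied by one application of the proof rule for probabilities (Lemma~\ref{branch}). A new witness is passed from a node to its neighbours by quantifying over it (Lemma~\ref{pass}). The limit of this process gives the model. The proof is self-contained, and does not assume even the completeness of $\ITL$.

The tools are classical. Witnesses go back to Henkin \cite{Hen49}. Passing new constants back and forth between two theories is the familiar argument for Robinson's consistency theorem \cite{Rob56,CK73}. Building all the worlds of a model step by step is a known technique in modal logic \cite{Gar84,BRV01}. The treatment of subintervals follows the canonical models of \cite{Dut95,WX04,Gue07}, and the use of the rule $P_\leq$ and the definition of the measures are adapted from \cite{Gue07}. Our contribution is to combine these so that interpolation and the machinery around it become unnecessary.

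One correction to \cite{Gue07} is needed. The law $p(\varphi)+p(\neg\varphi)=1$ is listed there as a theorem and is used in the completeness proof, but its derivation is circular. We show that it does not follow from the printed axioms, so that the printed list, taken literally, is incomplete. We therefore include the law as an axiom. Since it is valid, every complete system must prove it. Thus we establish the theorem for the system which \cite{Gue07} actually uses, and this is the weakest extension of the printed one for which the theorem is true.

\subsubsection*{Structure of the paper}
Sections~\ref{prelim} and~\ref{system} recall $\PITL$ and its proof system and derive a few theorems about chop. Section~\ref{completeness} is the completeness proof. Section~\ref{independence}, on which that proof does not depend, justifies the correction.

\section{Preliminaries}\label{prelim}

The definitions in this section are those of \cite[Sections 1.1 and 2]{Gue07}.

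\subsection{Language}

A {\em vocabulary} is countable and has two sorts, durations and probabilities, with infinitely many variables of each. Its constant, function and relation symbols are either {\em rigid} or {\em flexible}. It includes the rigid symbols $0,\infty,+,=$ for durations, the rigid symbols $0,1,+,=$ for probabilities, and the flexible duration constant $\ell$. Terms and formulas are the well-sorted expressions given by
\[t::=c\mid x\mid f(t,\ldots,t)\mid p(\varphi),\qquad
\varphi::=\bot\mid R(t,\ldots,t)\mid\varphi\Rightarrow\varphi\mid(\varphi;\varphi)\mid\exists x\varphi,\]
where $p(\varphi)$ is of the probability sort. An expression is {\em rigid} if no flexible symbol occurs in it. We write $\neg\varphi$, $\varphi\vee\psi$ and $\varphi\wedge\psi$ for $\varphi\Rightarrow\bot$, $\neg\varphi\Rightarrow\psi$ and $\neg(\varphi\Rightarrow\neg\psi)$, and $x\leq y$ for $\exists z(x+z=y)$. The other abbreviations are the usual ones. Chop binds less tightly than the boolean connectives.

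\subsection{Models and satisfaction}

A {\em duration domain} $\langle D,+,0,\infty\rangle$ is a monoid (axioms $D1$, $D2$) in which
\[\begin{array}{ll}
(D3') & x+y=x+z\Rightarrow x=\infty\vee y=z,\quad x+z=y+z\Rightarrow z=\infty\vee x=y\\
(D4) & x+y=0\Rightarrow x=y=0\\
(D5) & \exists z(x+z=y\vee y+z=x),\quad\exists z(z+x=y\vee z+y=x)\\
(D6) & x+y=\infty\Leftrightarrow x=\infty\vee y=\infty.
\end{array}\]
A {\em probability domain} $\langle U,+,0,1\rangle$ is a commutative monoid ($U1$--$U3$) in which
\[\begin{array}{llll}
(U4) & x+y=x+z\Rightarrow y=z\qquad & (U5) & x+y=0\Rightarrow x=y=0\\
(U6) & \exists z(x+z=y\vee y+z=x) & (U7) & 0\neq1.
\end{array}\]
A {\em frame} consists of two such domains, a linear order $T$ with a greatest element $\infty$, and a function $m$ from intervals to $D$. An {\em interval} is a set $[a,b]\subseteq T$ with $a\leq b$ and $a\neq\infty$. The function $m$ must satisfy
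\[\begin{array}{ll}
(M1) & m([a,b])=m([a,b'])\Rightarrow b=b'\\
(M2) & m([a,c])+m([c,b])=m([a,b])\\
(M3) & m([a,b])=x+y\Rightarrow\exists c\,(m([a,c])=x)\\
(M4) & m([a,b])=\infty\Leftrightarrow b=\infty.
\end{array}\]
An {\em interpretation} gives values to the variables and the symbols as in two-sorted first-order logic, except that flexible symbols take an interval as an additional argument. The mandatory symbols have their meanings from the frame, and $\ell$ denotes $m$.

Consider a tuple $M=\langle F,\bW,I,P\rangle$, where $F$ is a frame and $\bW$ is a non-empty set of {\em behaviours}. Each $w\in\bW$ has an interpretation $I^w$ into $F$ and, for every $b\in T$, a partial function $P^w(b,\cdot)$ from subsets of $\bW$ to $U$. We write $w\equiv_b v$ if
\begin{itemize}
\item $I^w$ and $I^v$ agree on the rigid symbols (not necessarily on the variables),
\item they agree on the flexible symbols at all intervals $[a,c]$ with $c\leq b$, and
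\item $P^w(c,\cdot)=P^v(c,\cdot)$ for all $c\leq b$.
\end{itemize}
The $\equiv_b$-class of $w$ is denoted by $\bW_{w,b}$. If $P^v=P^w$ and $I^v$ results from $I^w$ by resetting the variables $\bar x$ to the values $\bar d$, then $v$ is a {\em $\bar d/\bar x$-variant} of $w$.

The value $w_\sigma(t)$ of a term and the relation $M,w,\sigma\models\varphi$ are defined as in first-order logic from $I^w$, with the flexible symbols evaluated at the interval $\sigma$, and by the following clauses:
\begin{itemize}
\item $M,w,\sigma\models\exists x\varphi$ iff $M,v,\sigma\models\varphi$ for some $d$ and some $d/x$-variant $v$ of $w$.
\item $M,w,[a,b]\models(\varphi;\psi)$ iff $M,w,[a,c]\models\varphi$ and $M,w,[c,b]\models\psi$ for some $c\neq\infty$ with $a\leq c\leq b$.
\item $w_{[a,b]}(p(\psi))=P^w(b,\sem{\psi}_{w,[a,b]})$. Here, with $\bar x$ the free variables of $\psi$, the set $\sem{\psi}_{w,[a,b]}$ consists of those $v\in\bW_{w,b}$ all of whose $I^w(\bar x)/\bar x$-variants satisfy $\psi$ at $[a,\infty]$.
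\end{itemize}

\begin{defi}\label{model}
$M$ is a {\em model} if every $w\in\bW$ has a $d/x$-variant for all $x$ and $d$ of the same sort, and the following holds for all $w$ and $b$. The function $P^w(b,\cdot)$ is a finitely additive probability measure on an algebra of subsets of $\bW_{w,b}$ which contains all the sets $\sem{\psi}_{w,[a,b]}$, and is extended to other sets by $P^w(b,Y)=P^w(b,Y\cap\bW_{w,b})$.
\end{defi}

As in the amended definition of \cite[Section 2.2]{Gue07}, for which completeness is stated there, the measures need not be defined on all sets of behaviours.

\section{A proof system for $\PITL$}\label{system}

\subsection{The system}

The system contains classical first-order logic with equality and the axioms $D1$--$D6$ and $U1$--$U7$ listed above. Flexible terms may be substituted only where the reference interval does not change: in $[t/x]\varphi\Rightarrow\exists x\varphi$ with flexible $t$, the formula $\varphi$ must have no chop outside its probability terms and no free $x$ inside them. The axioms and rules for chop, from \cite{WX04}, are
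\[\begin{array}{ll}
(A1) & (\varphi;\psi)\wedge\neg(\chi;\psi)\Rightarrow(\varphi\wedge\neg\chi;\psi),\quad(\varphi;\psi)\wedge\neg(\varphi;\chi)\Rightarrow(\varphi;\psi\wedge\neg\chi)\\
(A2) & ((\varphi;\psi);\chi)\Leftrightarrow(\varphi;(\psi;\chi))\\
(R) & (\varphi;\psi)\Rightarrow\varphi,\quad(\psi;\varphi)\Rightarrow\varphi\quad\mbox{for rigid }\varphi\\
(B) & (\exists x\varphi;\psi)\Rightarrow\exists x(\varphi;\psi),\quad(\psi;\exists x\varphi)\Rightarrow\exists x(\psi;\varphi)\quad\mbox{for $x$ not free in }\psi\\
(L1) & (\ell=x;\varphi)\Rightarrow\neg(\ell=x;\neg\varphi),\quad(\varphi;\ell=x\wedge x\neq\infty)\Rightarrow\neg(\neg\varphi;\ell=x)\\
(L2) & \ell=x+y\wedge x\neq\infty\Leftrightarrow(\ell=x;\ell=y)\\
(L3) & \varphi\Rightarrow(\ell=0;\varphi),\quad\varphi\wedge\ell\neq\infty\Rightarrow(\varphi;\ell=0)\\
(S1) & (\ell=x\wedge\varphi;\psi)\Rightarrow\neg(\ell=x\wedge\neg\varphi;\chi)\\
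(P1) & \neg(\ell=\infty;\varphi)\\
(P2) & (\varphi;\ell=\infty)\Rightarrow\ell=\infty\\
(P3) & (\varphi;\ell\neq\infty)\Rightarrow\ell\neq\infty\\
(N) & \mbox{from }\varphi\mbox{ infer }\neg(\neg\varphi;\psi)\mbox{ and }\neg(\psi;\neg\varphi)\\
(\Mono) & \mbox{from }\varphi\Rightarrow\psi\mbox{ infer }(\varphi;\chi)\Rightarrow(\psi;\chi)\mbox{ and }(\chi;\varphi)\Rightarrow(\chi;\psi).
\end{array}\]
The axioms and the rule for probabilities are
\[\begin{array}{ll}
(P_;) & (\ell=x;p(\psi)=y)\Rightarrow p((\ell=x;\psi))=y\\
(P_\infty) & \ell=\infty\Rightarrow(\varphi\Leftrightarrow p(\varphi)=1)\\
(P_\leq) & \mbox{from }(\varphi;\ell=\infty)\Rightarrow(\psi\Rightarrow\chi)\mbox{ infer }\varphi\wedge\ell<\infty\Rightarrow p(\psi)\leq p(\chi)\\
(P_\bot) & p(\bot)=0\\
(P_\top) & p(\top)=1\\
(P_+) & p(\varphi)+p(\psi)=p(\varphi\vee\psi)+p(\varphi\wedge\psi)\\
(P_\neg) & p(\varphi)+p(\neg\varphi)=1.
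\end{array}\]
The last of these is the formula $\PITL2$ of \cite{Gue07}; see Section~\ref{independence}. We write $\vdash\varphi$ if $\varphi$ is a theorem. A set of formulas is {\em consistent} if $\bot$ cannot be obtained from its members and the theorems by modus ponens. Equivalently, $\vdash\neg\gamma$ holds for no finite conjunction $\gamma$ of its members.

\subsection{Some useful theorems}

Replacing a non-mandatory rigid constant by a fresh variable throughout a proof yields a proof. This gives the usual {\em lemma on constants}: if $\vdash\varphi(e)$ and $e$ is such a constant which does not occur in $\varphi(x)$, then $\vdash\forall x\varphi(x)$. It also shows that adding rigid constants to a vocabulary does not affect consistency.

We introduce the abbreviations
\[\pre_x\varphi\rightleftharpoons(\ell=x\wedge\varphi;\top),\qquad\suf_x\varphi\rightleftharpoons(\ell=x;\varphi).\]
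They say that $\varphi$ holds on the prefix of length $x$ and on the corresponding suffix, respectively. Both operators preserve provable implications, by $\Mono$.

\begin{lem}\label{itl}
Let $O$ be either $\pre$ or $\suf$, and let $x$ and $y$ be distinct variables. The following are theorems:
\begin{enumerate}
\item $O_x(\varphi\vee\psi)\Leftrightarrow O_x\varphi\vee O_x\psi$, \ $O_x\exists y\varphi\Leftrightarrow\exists yO_x\varphi$, \ $O_x\varphi\Rightarrow\neg O_x\neg\varphi$, \ and $O_x\rho\Rightarrow\rho$ for rigid $\rho$;
\item $O_x\top\Leftrightarrow x\neq\infty\wedge x\leq\ell$;
\item $(\varphi;\psi)\Leftrightarrow\exists x(\pre_x\varphi\wedge\suf_x\psi)$, for $x$ not free in $\varphi$ or $\psi$;
\item $\pre_y\pre_x\varphi\Rightarrow\pre_x\varphi$;
\item $x=y\Rightarrow(O_x\varphi\Leftrightarrow O_y\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use $\Mono$ without mention. In each argument, chop distributes over $\vee$ by $A1$ and over $\exists$ by $B$.

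(1) The first two formulas follow from distributivity, the third from $S1$ or $L1$, and the fourth from $R$.

(2) Since $\vdash\exists y(\ell=y)$, the formula $O_x\top$ is equivalent to $\exists y(\ell=x;\ell=y)$. Now apply $L2$.

(3) Similarly, $(\varphi;\psi)$ implies $\exists x(\ell=x\wedge\varphi;\psi)$, which implies the right-hand side. Conversely, $\suf_x\psi$ implies $(\ell=x\wedge\varphi;\psi)\vee(\ell=x\wedge\neg\varphi;\psi)$, and $\pre_x\varphi$ excludes the second disjunct by $S1$.

(4) $\pre_y\pre_x\varphi$ implies $((\ell=x\wedge\varphi;\top);\top)$. Now apply $A2$.

(5) $O_x\varphi$ implies $O_y\varphi\vee(x\neq y;\top)$, and $(x\neq y;\top)$ implies $x\neq y$ by $R$. The other direction is symmetric.
\end{proof}

\section{Completeness of the proof system for $\PITL$}\label{completeness}

From now on ``constant'' means ``rigid constant''.

\subsection{Theories and histories}

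A {\em $\bK$-theory} is a maximal consistent set of sentences in the vocabulary $\bK$. Every consistent set of $\bK$-sentences extends to one. If one $\bK$-theory is included in another, then they are equal. A theory {\em has witnesses} if, together with each sentence $\exists x\varphi(x)$, it contains $\varphi(e)$ for some constant $e$.

Given a $\bK$-theory $\Theta$ and a constant $c$ such that $c\neq\infty\wedge c\leq\ell\in\Theta$, put
\[\Theta^{\leq c}=\{\varphi:\pre_c\varphi\in\Theta\},\qquad\Theta^{\geq c}=\{\varphi:\suf_c\varphi\in\Theta\}.\]

\begin{lem}\label{cut}
$\Theta^{\leq c}$ and $\Theta^{\geq c}$ are $\bK$-theories with the same rigid sentences as $\Theta$. They have witnesses if $\Theta$ does. Moreover, $\ell=c\in\Theta^{\leq c}$.
\end{lem}

\begin{proof}
Each of the two sets is closed under provable implication and contains $\top$, by Lemma~\ref{itl}(2). By Lemma~\ref{itl}(1), it contains a disjunct of each of its disjunctions, and never contains both $\varphi$ and $\neg\varphi$. Hence it contains exactly one of $\varphi$ and $\neg\varphi$. It is also closed under conjunction, because $\varphi$ implies $(\varphi\wedge\psi)\vee\neg\psi$. So it is a theory. By Lemma~\ref{itl}(1) again, it inherits witnesses from $\Theta$, and its rigid sentences belong to $\Theta$. As it decides every rigid sentence, it has all those of $\Theta$. Finally, $\pre_c\top$ implies $\pre_c(\ell=c)$.
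\end{proof}

A {\em $\bK$-history} is a $\bK$-theory $\Delta$ which contains $\ell=\infty$. If $c=\infty\in\Delta$, we put $\Delta^{\leq c}=\Delta$. Thus, for every duration constant $c$, the set $\Delta^{\leq c}$ is a theory which contains $\ell=c$ and has the same rigid sentences as $\Delta$. It describes $\Delta$ up to time $c$.

\subsection{Two extension lemmas}

The first lemma says that whatever has non-zero probability happens in some continuation of the past.

\begin{lem}\label{branch}
If a $\bK$-theory $\Theta$ contains $\ell=c$ and $p(\varphi)\neq0$, then there is a $\bK$-history $\Lambda$ such that $\varphi\in\Lambda$ and $\Lambda^{\leq c}=\Theta$.
\end{lem}

\begin{proof}
If $c=\infty\in\Theta$, take $\Lambda=\Theta$. Indeed, $\neg\varphi\in\Theta$ would give $p(\neg\varphi)=1$ by $P_\infty$, and then $p(\varphi)=0$ by $P_\neg$.

Otherwise consider the set $\{\varphi\}\cup\{(\ell=c\wedge\theta;\ell=\infty):\theta\in\Theta\}$. Suppose that it is inconsistent. Since $\Theta$ is closed under conjunction, $\Mono$ gives a single $\theta\in\Theta$ such that
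\[\vdash(\ell=c\wedge\theta;\ell=\infty)\Rightarrow(\varphi\Rightarrow\bot).\]
By $P_\leq$ we get $\vdash\ell=c\wedge\theta\wedge\ell<\infty\Rightarrow p(\varphi)\leq p(\bot)$. Then $p(\varphi)=0\in\Theta$ by $P_\bot$ and $U5$, a contradiction. So the set extends to a $\bK$-theory $\Lambda$, which is a history by $P2$. We have $\Theta\subseteq\Lambda^{\leq c}$, and hence equality.
\end{proof}

The second lemma says that agreement up to time $c$ can be maintained when a constant is added.

\begin{lem}\label{pass}
Let $\Delta$ and $\Lambda$ be $\bK$-histories with $\Delta^{\leq c}=\Lambda^{\leq c}$. Let $\bK'$ be $\bK$ with one new constant $e$, and let $\Delta_1\supseteq\Delta$ be a $\bK'$-history. Then there is a $\bK'$-history $\Lambda_1\supseteq\Lambda$ with $\Delta_1^{\leq c}=\Lambda_1^{\leq c}$.
\end{lem}

\begin{proof}
The histories $\Delta$ and $\Lambda$ have the same rigid sentences. If $c=\infty$ is one of them, then $\Delta=\Lambda$ and we take $\Lambda_1=\Delta_1$.

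Otherwise it suffices to show that $\Lambda\cup\{\pre_c\theta:\theta\in\Delta_1^{\leq c}\}$ is consistent, because any $\bK'$-theory which extends this set will do. If it is not, then $\vdash\lambda\Rightarrow\neg\pre_c\theta(e)$ for some $\lambda\in\Lambda$ and $\theta(e)\in\Delta_1^{\leq c}$, where $\theta(x)$ is a $\bK$-formula. The lemma on constants and Lemma~\ref{itl}(1) give
\[\vdash\lambda\Rightarrow\neg\pre_c\exists x\theta(x).\]
But $\exists x\theta(x)$ is a $\bK$-sentence in $\Delta_1^{\leq c}$. So it belongs to $\Delta^{\leq c}=\Lambda^{\leq c}$, which contradicts $\lambda\in\Lambda$.
\end{proof}

\subsection{The tree of histories}

Let $C$ consist of countably many new constants, infinitely many of each sort.

\begin{lem}\label{family}
For every $\bL$-history $\Delta_0$ there is a countable set $\bH$ of $(\bL\cup C)$-histories, one of which extends $\Delta_0$, such that:
\begin{enumerate}
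\item the members of $\bH$ have witnesses, and all have the same rigid sentences;
\item if $\Delta\in\bH$ and $p(\varphi)\neq0\in\Delta^{\leq c}$, then some $\Lambda\in\bH$ satisfies $\varphi\in\Lambda$ and $\Lambda^{\leq c}=\Delta^{\leq c}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bK$ be $\bL$ with finitely many constants from $C$. A {\em $\bK$-tree} is a finite tree with nodes $0,\ldots,n$, a $\bK$-history $\Delta_i$ at each node $i$, and a duration constant of $\bK$ on each edge, such that $\Delta_i^{\leq c}=\Delta_j^{\leq c}$ whenever $c$ labels an edge between $i$ and $j$. We extend such trees in response to two kinds of requests.

{\em The request $\langle i,c,\varphi\rangle$} applies if $p(\varphi)\neq0\in\Delta_i^{\leq c}$. Attach a new leaf to $i$ by an edge labelled $c$. Place at it the history which Lemma~\ref{branch} gives for $\Theta=\Delta_i^{\leq c}$.

{\em The request $\langle i,\exists x\varphi(x)\rangle$} applies if $\exists x\varphi(x)\in\Delta_i$. Let $e$ be the first unused constant in $C$ of the sort of $x$. By the lemma on constants, $\Delta_i\cup\{\varphi(e)\}$ is consistent. Extend it to a $(\bK\cup\{e\})$-history. Then move outwards from $i$, extending the history at each node by Lemma~\ref{pass} to match its neighbour on the path to $i$. There are no cycles, so each node is extended once and each edge is taken care of. The result is a $(\bK\cup\{e\})$-tree.

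List all the requests with $i<\omega$ in the vocabulary $\bL\cup C$ so that each occurs infinitely often. Start with the one-node tree which carries $\Delta_0$, and go through the list, carrying out each request that applies to the current tree. For every node take the union of its successive histories, and let $\bH$ be the set of these unions.

The requests $\langle0,\exists x(x=x)\rangle$ use up all of $C$, so the unions are $(\bL\cup C)$-histories. The equalities along the edges pass to the unions. Hence neighbours have the same rigid sentences, and so do all nodes, as the tree is connected. Finally, a request which applies to a union applies from some step on, and is therefore carried out. This gives the witnesses and (2).
\end{proof}

\subsection{The model $M$}\label{construction}

Fix $\bH$ as in Lemma~\ref{family}, and let $\Sigma$ be the common set of rigid sentences of its members.

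\subsubsection{The frame}
Let $D$ and $U$ be the sets of the constants of the two sorts, taken modulo the relation $c=d\in\Sigma$. We use the same letter for a constant and its class. This is harmless in $\Theta^{\leq c}$ and $\Theta^{\geq c}$, by Lemma~\ref{itl}(5).

Let $\Theta$ be a theory with witnesses whose rigid sentences are $\Sigma$. Since $\vdash\exists x(t=x)$, every closed term $t$ has a value $|t|_\Theta$, namely the unique class $e$ such that $t=e\in\Theta$. As usual, $\Theta$ interprets a function or constant symbol $f$ by $\bar e\mapsto|f(\bar e)|_\Theta$, and a relation symbol $R$ by $\{\bar e:R(\bar e)\in\Theta\}$. For rigid symbols these interpretations depend only on $\Sigma$. By Henkin's argument they satisfy the purely first-order sentences of $\Sigma$. So $D$ is a duration domain and $U$ is a probability domain. Also $0\neq\infty$, by $L3$ and Lemma~\ref{itl}(2).

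Let $T$ be $D$ with the relation $\leq$. This relation is reflexive and transitive by $D1$ and $D2$, total by $D5$, and antisymmetric by $D3'$, $D4$ and $D6$. Its least element is $0$ and its greatest is $\infty$. Let $m([a,b])$ be the $d$ such that $a+d=b$, which is unique by $D3'$. Then $M1$ is immediate, $M2$ follows from $D1$, $M3$ holds with $c=a+x$, and $M4$ follows from $D6$. This defines the frame $F$.

\subsubsection{Intervals}
For $\Delta\in\bH$ and an interval $[a,b]$ put
\[\Delta[a,b]=(\Delta^{\leq b})^{\geq a}.\]
By Lemma~\ref{cut}, this is a theory with witnesses whose rigid sentences are $\Sigma$.

\begin{lem}\label{intervals}
Let $\Delta\in\bH$ and let $[a,b]$ be an interval. Then:
\begin{enumerate}
\item $(\Delta^{\leq b})^{\leq c}=\Delta^{\leq c}$ for all $c\leq b$;
\item $\Delta[0,b]=\Delta^{\leq b}$ and $|\ell|_{\Delta[a,b]}=m([a,b])$;
\item $(\varphi;\psi)\in\Delta[a,b]$ iff $\varphi\in\Delta[a,c]$ and $\psi\in\Delta[c,b]$ for some $c\neq\infty$ with $a\leq c\leq b$.
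\end{enumerate}
\end{lem}

\begin{proof}
(1) This is trivial for $b=\infty$. Otherwise Lemma~\ref{itl}(4) gives one inclusion, and both sides are theories.

(2) $L3$ gives $\Delta^{\leq b}\subseteq\Delta[0,b]$, and hence equality. If $a+d=b$, then $\ell=a+d\in\Delta^{\leq b}$, and so $\suf_a(\ell=d)\in\Delta^{\leq b}$ by $L2$.

(3) By $A2$, $(\varphi;\psi)\in\Delta[a,b]$ iff $(\suf_a\varphi;\psi)\in\Delta^{\leq b}$. By Lemma~\ref{itl}(3) and the existence of witnesses, this holds iff $\pre_c\suf_a\varphi$ and $\suf_c\psi$ are in $\Delta^{\leq b}$ for some $c$. Lemma~\ref{itl}(2) forces $c\neq\infty$ and $c\leq b$. By (1), the two conditions then read $\suf_a\varphi\in\Delta^{\leq c}$ and $\psi\in\Delta[c,b]$. The former forces $a\leq c$ in the same way, and means that $\varphi\in\Delta[a,c]$.
\end{proof}

\subsubsection{Behaviours and probabilities}
Fix an assignment $g_0$ of values to the variables. Let $G$ be the set of the assignments which differ from $g_0$ at finitely many variables, and put $\bW=\bH\times G$. For $w=\langle\Delta,g\rangle$, let $I^w$ interpret the variables by $g$, the rigid symbols as above, and the flexible symbols at $[a,b]$ as $\Delta[a,b]$ does. Then $I^w(\ell)=m$ by Lemma~\ref{intervals}(2).

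For $b\in T$ and a sentence $\varphi$ put
\[X_{\Delta,b}(\varphi)=\{\langle\Lambda,h\rangle\in\bW:\Lambda^{\leq b}=\Delta^{\leq b}\mbox{ and }\varphi\in\Lambda\}.\]
These sets form an algebra of subsets of $X_{\Delta,b}(\top)$, whose operations correspond to the connectives. We define
\[P^w(b,Y)=|p(\varphi)|_{\Delta^{\leq b}}\quad\mbox{whenever}\quad Y\cap X_{\Delta,b}(\top)=X_{\Delta,b}(\varphi).\]

\begin{lem}\label{measure}
For $w=\langle\Delta,g\rangle$, the function $P^w(b,\cdot)$ is well defined and is a finitely additive probability measure on this algebra. Moreover, $\bW_{w,b}=X_{\Delta,b}(\top)$.
\end{lem}

\begin{proof}
Write $X(\varphi)$ for $X_{\Delta,b}(\varphi)$ and $\pi(\varphi)$ for $|p(\varphi)|_{\Delta^{\leq b}}$. Lemma~\ref{family}(2) says that $X(\varphi)=\emptyset$ implies $\pi(\varphi)=0$.

Suppose that $X(\varphi)=X(\psi)$. Then $X(\varphi\wedge\neg\psi)$ and $X(\neg(\varphi\vee\neg\psi))$ are empty. So $\pi(\varphi\wedge\neg\psi)=0$ and, by $P_\neg$, $\pi(\varphi\vee\neg\psi)=1$. Now $P_+$ and $P_\neg$ give
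\[\pi(\varphi)+\pi(\neg\psi)=1=\pi(\psi)+\pi(\neg\psi),\]
whence $\pi(\varphi)=\pi(\psi)$. So $P^w(b,\cdot)$ is well defined. It is additive by $P_+$, and its total mass is $1$ by $P_\top$.

Let $v=\langle\Lambda,h\rangle$. If $\Lambda^{\leq b}=\Delta^{\leq b}$, then $\Lambda^{\leq c}=\Delta^{\leq c}$ for all $c\leq b$, by Lemma~\ref{intervals}(1). The theory up to time $c$ determines both the measure at $c$ and the flexible symbols at the intervals which end at $c$. Hence $v\equiv_b w$. If $\Lambda^{\leq b}\neq\Delta^{\leq b}$, then $X(\top)$ is disjoint from $X_{\Lambda,b}(\top)$. So $P^v(b,X(\top))=0$, whereas $P^w(b,X(\top))=1$, and $v\not\equiv_b w$.
\end{proof}

The case $b=\infty$ of the last argument shows that $P^v=P^w$ iff $v$ and $w$ have the same history. Thus $\langle\Delta,g\rangle$ has exactly one $\bar d/\bar x$-variant, which is obtained by modifying $g$. Let $M=\langle F,\bW,I,P\rangle$. The only condition of Definition~\ref{model} left to check is that the sets $\sem{\psi}_{w,[a,b]}$ are measurable, and we do this together with the truth lemma.

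\begin{lem}[Truth Lemma]\label{truth}
Let $w=\langle\Delta,g\rangle$, let $[a,b]$ be an interval, and let $\bar c$ be any constants which represent the values $g(\bar x)$. Then, for all terms $t(\bar x)$ and formulas $\varphi(\bar x)$, the left-hand sides below are defined, and
\[w_{[a,b]}(t(\bar x))=|t(\bar c)|_{\Delta[a,b]},\qquad M,w,[a,b]\models\varphi(\bar x)\ \mbox{ iff }\ \varphi(\bar c)\in\Delta[a,b].\]
\end{lem}

\begin{proof}
We use simultaneous induction on terms and formulas, for all $w$, $[a,b]$ and $\bar c$. The cases of variables, symbols and atomic formulas follow from the definition of $I^w$ and the equality axioms. Those of $\bot$, $\Rightarrow$ and $\exists$ hold because $\Delta[a,b]$ is a theory with witnesses. The case of chop is Lemma~\ref{intervals}(3).

Consider $p(\psi(\bar x))$. By the induction hypothesis, a variant of $\langle\Lambda,h\rangle$ which agrees with $g$ on the free variables of $\psi$ satisfies $\psi$ at $[a,\infty]$ iff $\psi(\bar c)\in\Lambda[a,\infty]$, that is, iff $\suf_a\psi(\bar c)\in\Lambda$. Together with Lemma~\ref{measure} this gives
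\[\sem{\psi}_{w,[a,b]}=X_{\Delta,b}(\suf_a\psi(\bar c)).\]
So this set is measurable, and $w_{[a,b]}(p(\psi))=|p(\suf_a\psi(\bar c))|_{\Delta^{\leq b}}$. Now let $e$ be the value of $p(\psi(\bar c))$ in $\Delta[a,b]$. Then $(\ell=a;p(\psi(\bar c))=e)\in\Delta^{\leq b}$, and $P_;$ gives $p(\suf_a\psi(\bar c))=e\in\Delta^{\leq b}$. Hence $w_{[a,b]}(p(\psi))=e$.
\end{proof}

\subsection{The completeness theorem}

\begin{thm}\label{main}
Let $\Gamma$ be a consistent set of formulas in a $\PITL$ vocabulary $\bL$. Then there are a countable model $M$ for $\bL$, a behaviour $w_0$ and an interval $\sigma_0$ such that $M,w_0,\sigma_0\models\gamma$ for all $\gamma\in\Gamma$.
\end{thm}

\begin{proof}
Add to $\bL$ a new duration constant $c$ and a new constant $c_x$ for each variable $x$. Let $\Gamma'$ result from $\Gamma$ by replacing each free variable $x$ by $c_x$. By the lemma on constants and $\vdash\exists x(\ell=x)$, the set $\Gamma'\cup\{\ell=c\}$ is consistent. Extend it to a theory $\Theta$.

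Since $p(\top)\neq0\in\Theta$, Lemma~\ref{branch} gives a history $\Delta_0$ with $\Delta_0^{\leq c}=\Theta$. Apply Lemma~\ref{family} to $\Delta_0$, and let $\Delta\in\bH$ extend $\Delta_0$. Build $M$ as in Section~\ref{construction}, with $g_0(x)=c_x$. Then $\Gamma'\subseteq\Delta^{\leq c}=\Delta[0,c]$. By Lemma~\ref{truth}, $\Gamma$ holds at $w_0=\langle\Delta,g_0\rangle$ and $\sigma_0=[0,c]$.

Finally, drop the added constants from the vocabulary. They have the same values in all behaviours, so this affects neither the relations $\equiv_b$ nor the meaning of the formulas of $\bL$.
\end{proof}

\section{The axiom $P_\neg$ cannot be omitted}\label{independence}

In \cite[Section 3.2]{Gue07}, $P_\neg$ is derived using a rule $\PITL1$, which is obtained from a rule $P_\leq^\infty$, whose derivation uses $P_\neg$. This circle cannot be avoided. The rule $P_\leq$ has conclusions about finite intervals only, and at infinite intervals $P_\infty$ says of a false formula only that its probability is not $1$.

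\begin{prop}
The set $\{\ell=\infty,\ p(\ell=0)\neq0\}$ has no model, but is consistent in the system without $P_\neg$.
\end{prop}

\begin{proof}
There is no model because $\sem{\ell=0}_{w,\sigma}$ is always empty.

For consistency we give $p$ a non-standard meaning. Take the frame in which $T=D=[0,\infty]$ and $U=[0,\infty)$ are real intervals, and fix an interpretation of the symbols. Evaluate expressions under assignments as in $\ITL$, with the following clauses for $p$. At a finite interval $[a,b]$, let $p(\varphi)$ be the truth value, $0$ or $1$, of $\varphi$ at $[a,\infty]$. At $[a,\infty]$, let it be the number $q_a(\varphi)$ defined by
\begin{align*}
q_a(\varphi\wedge\psi)&=\min(q_a(\varphi),q_a(\psi)),\\
q_a(\varphi\vee\psi)&=\max(q_a(\varphi),q_a(\psi)),\\
q_a((\ell=t;\psi))&=q_{a+d}(\psi)\quad\mbox{if $t$ is rigid and has the finite value $d$.}
\end{align*}
No formula has two of these three forms. In all other cases let $q_a(\varphi)$ be $1$ if $\varphi$ is true at $[a,\infty]$, $0$ if it is false there and rigid, and $\frac12$ if it is false there and not rigid.

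By induction, $q_a(\varphi)=1$ iff $\varphi$ is true at $[a,\infty]$. Also by induction, rigid expressions have values independent of the interval, and $q_a(\varphi)$ is the truth value of $\varphi$ when $\varphi$ is rigid. Substituting a rigid term for a variable has the same effect as assigning its value to the variable, since it does not change which clause applies. Hence the first-order and $\ITL$ axioms hold at all intervals under all assignments, and the corresponding rules preserve this property.

The rule $P_\leq$ preserves it too: if $\varphi$ holds at a finite $[a,b]$, then $(\varphi;\ell=\infty)$ holds at $[a,\infty]$, and so does $\psi\Rightarrow\chi$ by the premise. The axioms $P_\infty$, $P_\bot$ and $P_\top$ hold by the preceding paragraph. The axioms $P_+$ and $P_;$ are immediate at finite intervals, and hold at infinite ones by the three displayed clauses. So every theorem of the system without $P_\neg$ is true at $[0,\infty]$. But $\ell=\infty$ is true there as well, and $p(\ell=0)$ has the value $\frac12$.
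\end{proof}

\section*{Concluding remarks}

\subsubsection*{Further axioms}
The proof of Theorem~\ref{main} uses only that the theorems include the stated axioms, are closed under the stated rules, and obey the lemma on constants. These properties persist if any set of formulas of $\bL$ is added to the axioms, for instance the axioms for global probability from \cite[Section 5]{Gue07}. Every theory $\Delta[a,b]$ then contains all the closed instances of the added axioms. By Lemma~\ref{truth}, they hold at all behaviours and intervals of $M$.

\subsubsection*{Real time}
The domains of $M$ are made of constants and are in general not the real ones. Our argument therefore concerns the abstract semantics only. The relative completeness theorem for probabilistic duration calculus in \cite[Section 8]{Gue07} is a separate result, which we have not treated here.

\end{document}
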